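\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\bN}{\mathbf N}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\al}{\alpha}
\newcommand{\cq}{\check q}

\begin{document}

\title[Affinization of shifted quantum affine $\gl_{m|n}$]
{Affinization of shifted quantum affine $\gl_{m|n}$ and toric Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a triangulated lattice polygon with integers $\bN$ on its interior edges we attach an algebra $\A_\bN$, glued from one quantum toroidal $\gl_1$ algebra for each triangle. For a strip we prove that $\A_{\mathbf 0}$ is quantum toroidal $\gl_{m|n}$. This gives a realization of Drinfeld new type for all ranks and parities, with no Serre relations for the gluing currents. For an arbitrary polygon we construct an $\A_\bN$ module for every effective toric divisor of the associated Calabi--Yau threefold. In particular, the affinization of shifted quantum affine $\gl_{m|n}$ has non-trivial modules for all shifts.
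\end{abstract}

\keywords{shifted quantum toroidal algebra, fused currents, Fock module, toric divisor}

\maketitle

\section{Introduction}

Quantum toroidal $\gl_n$ is usually presented by currents attached to the nodes of the affine Dynkin diagram. For $n=2$, Feigin, Jimbo and Mukhin found a second presentation \cite{FJM1}, which is an analog of the Drinfeld new realization. Its Cartan part consists of two commuting quantum toroidal $\gl_1$ algebras. The other generators $X^\pm$ transform as vector representations of both. By changing the commutator $[X^+,X^-]$ as in shifted quantum affine algebras \cite{FT}, they obtained algebras $\A_N$, and they constructed modules for $N>0$. In \cite{FJM2} they introduced a larger family $\A_{M,N}$. These papers raise two problems: to extend the new realization and its shifts to $\gl_n$ and $\gl_{m|n}$, and to glue an arbitrary number of $\gl_1$ algebras. In this paper we address both.

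We start from a lattice polygon cut into triangles of area $1/2$, that is, from a smooth toric Calabi--Yau threefold. We attach a quantum toroidal $\gl_1$ algebra to each triangle, and currents $X^\pm$ and an integer shift to each interior edge. The resulting algebra $\A_\bN$ is a $q$-analog of the glued vertex algebras proposed by Proch\'azka and Rap\v c\'ak \cite{PR}, see also \cite{LL,H}. For two triangles it is $\A_{M,N}$.

Our first result concerns strips of height one. If the strip has $m$ triangles pointing up and $n$ pointing down, in any order, then $\A_{\mathbf 0}$ has the same admissible modules as quantum toroidal $\gl_{m|n}$, see Theorem \ref{iso thm}. The case $m=n$ is included. For other $\bN$ the algebra $\A_\bN$ is therefore an affinization of shifted quantum affine $\gl_{m|n}$. The relations imposed on the currents $X^\pm$ are quadratic in all ranks. The cubic and quartic Serre relations turn out to be consequences, see Lemma \ref{serre lem}.

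\medskip

Our second result holds for every polygon. For each effective toric divisor we construct an admissible module on a direct sum of tensor products of Fock spaces, see Theorem \ref{divisor thm}. The shifts are the intersection numbers of the divisor with the compact curves. Compact and non-reduced divisors are allowed. For a strip all shifts occur, dominant or not. For related constructions of vertex algebras from divisors, see \cite{B}.

An irreducible divisor gives a module in which $X^\pm$ are products of the intertwiners of \cite{AFS,Z}. The general case is obtained by tensor products, see Theorem \ref{tensor thm}. For two triangles, the former module is constructed in \cite{FJM2} and the formulas for the tensor product are conjectured there.

\medskip

Our main tool is the fusion of currents, which goes back to \cite{DK}. For $\gl_n$ the commuting $\gl_1$ subalgebras were found in \cite{FJMM}. The inductions in Lemma \ref{pole lem} and in Sections \ref{two first}--\ref{two third} adapt the arguments given in \cite{FJM1} for $\gl_2$.

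We do not prove a PBW theorem or study the conformal limit. For polygons other than strips we do not compare $\A_{\mathbf 0}$ with quiver algebras.

\medskip

The text is organized as follows. Section \ref{tor sec} is about quantum toroidal algebras and their fused currents. In Section \ref{A sec} we define $\A_\bN$ and state the isomorphism. In Section \ref{rep sec} we construct the modules. The proofs of Theorems \ref{iso thm} and \ref{tensor thm} are in the Appendices, Sections \ref{app1}--\ref{app3}.

\section{Quantum toroidal algebras}\label{tor sec}

We fix $p,t\in\C^\times$, algebraically independent over $\Q$, and their logarithms. For a monomial $x$ in $p,t$ we write $\{x\}=x^{1/2}-x^{-1/2}$. Commutators, exchange relations and tensor products are understood with the usual signs for odd elements. We write $\propto$ for equality up to a non-zero constant.

\subsection{Currents}
As in \cite{FJM1}, our algebras are defined through their admissible modules. A module is \emph{admissible} if it is a direct sum of \emph{sectors}, each of which is $\Z$-graded, bounded above, and has finite-dimensional components. We require that Cartan currents preserve the sectors, and that each of the other generating currents maps a sector into finitely many sectors. The coefficient of $z^{-k}$ in a current has degree $k$. The central elements $C$ act by scalars.

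A relation $A(z)B(w)=\phi(w/z)B(w)A(z)$ means that the matrix elements of both sides are expansions of the same rational function, with poles of bounded order at finitely many values of $w/z$. We call $\phi$ the \emph{exchange function}. We write $\sim$ for equality of polar parts at $w/z\in\C^\times$. A polar part $R/(1-cw/z)$ of $A(z)B(w)$ amounts to a term $R\,\delta(cw/z)$ in the difference of the two sides as formal series.

Suppose that several currents satisfy such relations pairwise. Then their product has only the poles which occur for pairs of factors taken in the same order. Indeed, once these poles are cleared, any factor can be moved to the right end, so the negative powers of each variable are bounded. Hence the arguments can be specialized away from the poles. The result is a \emph{fused current}. Fusion is associative, and exchange functions are multiplicative under fusion.

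Our relations, read as identities of rational functions, have a \emph{mirror symmetry}. It reverses the order of factors and interchanges $E\leftrightarrow F$, $\Psi^+\leftrightarrow\Psi^-$, $X^+\leftrightarrow X^-$. We usually prove only one of two mirror statements.

\subsection{Definition and basic properties}
Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be a sequence of signs, extended periodically. Set
\[
t_i=t^{\sigma_i},\qquad \rho_i(x)=\frac{t_i^{-1/2}-t_i^{1/2}x}{1-x}.
\]
Note that $\rho_i(x)\rho_i(1/t_ix)=1$. The node $i$ is even if $\sigma_i=\sigma_{i+1}$, and odd otherwise. Put
\[
\phi^0_{ii}(x)=\frac{\rho_i(1/x)}{\rho_{i+1}(x)},\qquad
\phi^0_{i,i-1}(x)=\rho_i(x),\qquad
\phi^0_{i-1,i}(x)=\frac1{\rho_i(1/x)},
\]
and $\phi^0_{ij}=1$ for $|i-j|>1$. Let $\phi_{ij}(x)=\prod_{k\in\Z}\phi^0_{i,j+kn}(p^{-k}x)$.

The algebra $\E_\sigma$ is generated by currents $E_i(z),F_i(z)$ of the parity of node $i$, and even series $\Psi_i^\pm(z)$ in $z^{\mp1}$. Here $i\in\Z$ and $E_{i+n}(z)=E_i(pz)$, and likewise for $F_i,\Psi_i^\pm$. Series $\Psi$ of the same sign commute, and $\Psi_i^+(\infty)\Psi_i^-(0)=\prod_{j=1}^n\Psi_j^+(\infty)=1$. For $1\le i,j\le n$ we impose
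\begin{align*}
&E_i(z)E_j(w)=\phi_{ij}(w/z)E_j(w)E_i(z),\\
&\Psi_i^-(z)E_j(w)=\phi_{ij}(w/z)E_j(w)\Psi_i^-(z),\qquad
\Psi_i^+(z)E_j(w)=\phi_{ij}(w/Cz)E_j(w)\Psi_i^+(z),\\
&\Psi_i^+(z)\Psi_j^-(w)=\frac{\phi_{ij}(w/Cz)}{\phi_{ij}(Cw/z)}\Psi_j^-(w)\Psi_i^+(z),\\
&[E_i(z),F_j(w)]=\delta_{ij}\bigl(\delta(Cw/z)\Psi_i^+(w)-\delta(Cz/w)\Psi_i^-(z)\bigr).
\end{align*}
In the first relation the left hand side may have only the poles of $\phi_{ij}$. We also impose the wheel conditions below, and the mirror images of all these relations.

Call a ratio of arguments \emph{near} if it lies in $t^\Z$, and \emph{far} otherwise. By periodicity, it is enough to know the near poles of $E_i(z)E_j(w)$ for all $i,j\in\Z$. They are simple and lie at $z=w$ for $j=i-1$, at $z=w/t_j$ for $j=i+1$, and at $z=t_iw$ for $j=i$ even. Moreover $E_i(z)^2=0$. After these zeros and poles are removed, a matrix element of a product of $E$'s becomes a Laurent polynomial $P$. Up to a constant, $P$ does not depend on the order of the factors. Consider the sets
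\[
\{E_{i-1}(z),E_i(z),E_i(t_iz)\},\qquad \{E_{i+1}(z),E_i(z),E_i(z/t_{i+1})\}.
\]
For an even node $i$ we call them the left and right \emph{faces} at $i$. For an odd node the only face is their union, which has four elements. The \emph{wheel conditions} say that $P$ vanishes whenever the factors contain a face.

If $\sigma$ has $n_\pm$ entries equal to $\pm1$, then $\E_\sigma$ is quantum toroidal $\gl_{n_+|n_-}$, see \cite{BM,NW}. We take the Serre relations in the form of wheel conditions, as in \cite{N2}. For $\gl_n$ the equivalence with the usual form is shown in \cite{FJMM}. Keeping only the nodes $1,\dots,n-1$, with $\phi^0$ in place of $\phi$, we get the quantum affine algebra $U_\sigma$.

\subsection{Fused currents}
Neighboring nodes can be fused in two ways:
\[
E_{j-1}(z)E_j(z)\quad\text{(ascending)},\qquad E_j(t_jz)E_{j-1}(z)\quad\text{(descending)}.
\]
Reversing the numbering of the nodes and rescaling the arguments interchanges the two. We call this symmetry the \emph{reflection}.

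A \emph{ribbon} is a product of consecutive nodes in which each pair of neighbors is fused in one of these ways. The order of non-neighboring factors affects only a constant. We have $E_{j-1}(z)\Psi_j^-(z)=\Psi^+_{j-1}(z/C)E_j(z)=0$. Together with the reflected identities this gives the following rule.
\begin{equation}\label{rule}
\parbox{0.84\textwidth}{In the commutator of a ribbon with $F_i$, the factor $E_i$ contributes no $\Psi^-$ term if one of its neighbors stands to its left, and no $\Psi^+$ term if one of its neighbors stands to its right.}
\end{equation}

\begin{lem}\label{five lem}
The wheel conditions at node $i$ imply that the following products have no near poles:
\begin{align*}
&{\rm(a)}\ \ E_i(y)\cdot E_{i-1}(z)E_i(z), &&[y-t_iz],\\
&{\rm(b)}\ \ E_i(z)E_{i+1}(z)\cdot E_i(y), &&[z-t_iy],\\
&{\rm(c)}\ \ E_i(y)\cdot E_{i-1}(z)E_i(z)E_{i+1}(z), &&[y-t_iz](z-t_{i+1}y),\\
&{\rm(d)}\ \ E_{i-1}(z)E_i(z)\cdot E_{i+1}(t_{i+1}y)E_i(y), &&[z-t_iy](y-t_iz),\\
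&{\rm(e)}\ \ E_i(z)E_{i+1}(z)\cdot E_i(y)E_{i-1}(y/t_i), &&[z-t_iy](y-t_iz).
\end{align*}
Conversely, assume the quadratic relations. For an even node, the absence of near poles in {\rm(a)} or {\rm(b)} gives the condition for the left or right face, respectively. For an odd node, any one of {\rm(c), (d), (e)} gives the wheel condition.
\end{lem}
\begin{proof}
In each case the zero at $y=z$ cancels one pole. What remains, apart from far factors, is $P$ divided by the expression on the right. Factors in square brackets are present only for even $i$. At each zero of this expression the arguments contain a face, and in the converse statements they form exactly that face.
\end{proof}

In (c), (d), (e) the near parts of the exchange functions cancel as well.

\begin{lem}\label{contract lem}
Take an admissible module over $\E_\sigma$, $n\ge2$, or over $U_\sigma$. Replace $E_{j-1},E_j$ by their ascending fusion, $F_{j-1},F_j$ by a suitable multiple of the mirror current, and $\Psi^\pm_{j-1},\Psi^\pm_j$ by their product. This gives a module for the sequence $\sigma$ with $\sigma_j$ deleted. The same holds for descending fusion, with rescaled arguments and with $p$ replaced by $pt_j$.
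\end{lem}
\begin{proof}
By reflection it is enough to treat $E'(z)=A(z)B(z)$, where $A=E_{j-1}$, $B=E_j$. The exchange functions are correct because the factors $\rho_j$ cancel. Let $\epsilon$ be the number of even nodes among $A,B$. The near part of $E'(z)E'(w)$ is
\[
\frac{(z-w)\,P}{(z-w/t_j)(z-t_jw)^{\epsilon}}.
\]
For $\epsilon=0$ this has the required form, with new numerator $P'=P$. For $\epsilon>0$ the polynomial $P$ vanishes at $z=t_j^{\pm1}w$. We again get the required form, with $P'=P/(z-t_jw)(z-w/t_j)$.

A face at an unchanged node contains an old face. So does a face at the new node if $\epsilon=0$. Let $\epsilon>0$, and consider a face containing $E'(z)$ and $E'(z')$, whose other elements have argument $z$. Give the factors $A,B$ of $E'(z')$ independent arguments $a,b$. Each of the equations $a=z'$ and $b=z'$ separately produces an old face. Hence $P$ is divisible by $(a-z')(b-z')$, and $P'$ vanishes on the face.

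Finally, let $\varphi=1/\phi_{j,j-1}$. By \eqref{rule}, the commutator $[E'(z),F_j(w)F_{j-1}(w')]$ equals
\begin{equation}\label{mixed}
\varphi\Bigl(\frac{w'}w\Bigr)\Bigl(\delta\Bigl(\frac{Cw}z\Bigr)A(Cw)F_{j-1}(w')\Psi_j^+(w)
-\delta\Bigl(\frac{Cz}{w'}\Bigr)\Psi^-_{j-1}(z)B(w'/C)F_j(w)\Bigr).
\end{equation}
The polar parts of the two terms at $w'=C^2w$ cancel. So the bracket has only a simple pole at $w'=w$. Setting $w'=w$, we get the relation for $[E',F']$ multiplied by the non-zero constant $\varrho=\lim_{x\to1}\varphi(x)/(1-x)$.
\end{proof}

\subsection{The case of $\gl_1$}
For $n=1$ put $(q_1,q_2,q_3)=(1/pt_1,t_1,p)$ and $\kappa=\{q_1\}\{q_2\}\{q_3\}$. Write $e=E_1$, $f=F_1/\kappa$, $\psi^\pm=\Psi_1^\pm$. The exchange function of $e$ with itself is $\phi(x)=\prod_i(q_i-x)/(1-q_ix)$. This algebra is denoted by $\E(q_1,q_2,q_3)$. It is symmetric in the three parameters, and it has the coproduct
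\begin{align*}
\Delta e(z)&=e(z)\otimes1+\psi^-(z)\otimes e(C_1z),&\Delta\psi^-(z)&=\psi^-(z)\otimes\psi^-(C_1z),\\
\Delta f(z)&=f(C_2z)\otimes\psi^+(z)+1\otimes f(z),&\Delta\psi^+(z)&=\psi^+(C_2z)\otimes\psi^+(z).
\end{align*}

Choose one of the parameters, say $q=q_1$, and call it the \emph{direction}. Put
\[
\omega(x)=\frac{(1-q_2x)(1-q_3x)}{(1-x)(1-x/q)},\qquad c=\frac{\kappa}{\{q\}}.
\]
Then $\omega(qx)=\omega(1/x)=\phi(x)\omega(x)$. A \emph{left vector current} $X(x)$ is defined by
\begin{align}
&\psi^-(w)X(x)=\omega(x/w)X(x)\psi^-(w),\qquad \psi^+(w)X(x)=\omega(x/Cw)X(x)\psi^+(w),\notag\\
&e(w)X(x)=\omega(x/w)X(x)e(w)\sim\frac1{\{q\}}\,\frac{X(qx)}{1-x/w},\label{V1}\\
&X(x)f(w)=f(w)X(x)\sim\frac1{\{q\}}\,\frac{X(x/q)\psi^+(w)}{1-qCw/x}.\label{V2}
\end{align}
Right vector currents are defined by the mirror relations. Taking residues we get
\begin{equation}\label{rec}
X(qx)=c\,X(x)e(x),\qquad X(x)\propto g(x)X(qx),\qquad g(x)=f(x/C)\psi^+(x/C)^{-1}.
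\end{equation}

Define series $k^\pm(x)$ with constant term $1$ by $k^\pm(qx)=k^\pm(x)\psi^\pm(x)$. For $x=q^rx'$, $r\ge0$, set
\[
T^-(x',x)=c^rk^-(x')\,e(x')e(qx')\cdots e(x/q),\qquad
T^+(x',x)=c^rf(x/q)\cdots f(x')\,k^+(x').
\]
For $r<0$ set $T^\pm=0$. By \cite[Lemmas 2.5, 2.6]{FJM1}, we have the following formulas and their mirror images:
\begin{align}
e(w)T^-(x',x)&=\omega(x/w)T^-(x',x)e(w)\notag\\
&\sim\frac1{\{q\}}\Bigl(\frac{T^-(x',qx)}{1-x/w}-\frac{\psi^-(w)T^-(x'/q,x)}{1-x'/qw}\Bigr),\label{T1}\\
T^-(x',x)f(w)&=\omega(Cx'/w)f(w)T^-(x',x)\notag\\
&\sim\frac1{\{q\}}\Bigl(\frac{T^-(x',x/q)\psi^+(w)}{1-qCw/x}-\frac{T^-(qx',x)}{1-w/Cx'}\Bigr),\label{T2}\\
\Delta T^-(x',x)&=\sum_{x''}T^-(x'',x)\otimes T^-(C_1x',C_1x'').\label{T3}
\end{align}
Our $e$ differs from that of \cite{FJM1} by a sign.

\section{Algebra $\A_\bN$}\label{A sec}

\subsection{Triangulations}
Fix a triangulation of a lattice polygon into triangles of area $1/2$. Identify the dual lattice with the group of monomials in $p,t$. Let $P$ be a corner of a triangle $v$. Consider the affine function which equals $1$ at $P$ and $0$ on the opposite side $\al$. Its gradient is a monomial, which we denote by $q_{v,P}$ or $q_{v,\al}$. The three monomials of $v$ have product $1$. Let $\E_v$ be the corresponding algebra $\E(q_1,q_2,q_3)$.

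Let $\al$ be a common side of $v$ and $\check v$. We mark by a check everything that refers to $\check v$. Put $q=q_1=q_{v,\al}$, and let $q_2,q_3$ belong to the two ends of $\al$. Then
\[
\cq=q^{-1},\qquad \cq_2=q_2q^{1-M},\qquad \cq_3=q_3q^{1+M}
\]
for an integer $M=M_\al$. It changes sign if the ends are interchanged. Put
\[
L_\al=\{q_2q^{-r}\mid 0\le r<M\}\cup\{q_3q^{-r}\mid 0\le r<-M\},\qquad
\phi_{\al\al}(z)=\prod_{l\in L_\al}\frac{l-z}{1-lz}.
\]
If $\al\ne\beta$ are sides of one triangle, with monomials $q_\al,q_\beta$, put
\[
\phi_{\al\beta}(z)=(q_\al q_\beta)^{1/2}\,\frac{1-z/q_\beta}{1-q_\al z}.
\]
For all other pairs put $\phi_{\al\beta}=1$. Writing $\omega_\beta$ for $\omega$ in direction $q_\beta$, we have
\begin{equation}\label{diff}
\frac{\phi_{\al\al}(z)}{\phi_{\al\al}(qz)}=\frac{\omega(qz)}{\check\omega(z)},\qquad
\frac{\phi_{\al\beta}(z/q_\al)}{\phi_{\al\beta}(z)}=\omega_\beta(z).
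\end{equation}

\subsection{Definition}
Let $\bN=(N_\al)$ be integers attached to the interior edges. The algebra $\A_\bN$ is generated by mutually commuting algebras $\E_v$ and, for each interior edge $\al$, by the following:
\begin{itemize}
\item invertible Cartan elements $K_\al^\pm$, commuting with each other and with all $\E_v$;
\item currents $X^+_\al(x,y)$, $y/x\in q^\Z$, and $X^-_\al(x,y)$, $y/x\in q^{\Z+N_\al/2}$, of parity $M_\al+1$.
\end{itemize}
The argument $x$ belongs to $v$, and $y$ belongs to $\check v$. There are three groups of relations.

\medskip
\noindent(R1) We have $C/\check C=q^{N_\al/2}$. The current $X_\al^+(x,y)$ is a left vector current in $x$ for $\E_v$, with direction $q$. It is a left vector current in $y$ for $\E_{\check v}$, with direction $\cq$. It commutes with the algebras of all other triangles. The same holds for $X^-_\al$ with right vector currents. Conjugation by $K_\al^\pm$ multiplies $X^+_\beta$ by $\phi_{\al\beta}(0)^{\pm1}$, and $X^-_\beta$ by $\phi_{\al\beta}(0)^{\mp1}$.

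\medskip
\noindent(R2) We have
\[
X_\al^+(x_1,y_1)X_\beta^+(x_2,y_2)=\phi_{\al\beta}(z)\,X_\beta^+(x_2,y_2)X_\al^+(x_1,y_1),
\]
and the left hand side has only the poles of $\phi_{\al\beta}$. For two sides of a triangle, $z=x_2/x_1$ is the ratio of the arguments belonging to that triangle. For $\al=\beta$ the relation is imposed when $x_2/x_1=y_2/y_1=z$. The currents $X^-$ satisfy the mirror relations.

\medskip
\noindent(R3) We have $[X_\al^+,X_\beta^-]=0$ for $\al\ne\beta$, and
\begin{align*}
[X_\al^+(x,y),X_\al^-(x',y')]
=&\sum\delta\Bigl(\frac{Cx'}{q^rx}\Bigr)K_\al^+\,T^+(q^{-r}x',x')\,\check T^+(\cq^{\,-s}y',y')\\
-&\sum\delta\Bigl(\frac{Cx}{q^rx'}\Bigr)K_\al^-\,T^-(q^{-r}x,x)\,\check T^-(\cq^{\,-s}y,y).
\end{align*}
The first sum is over $r,s\ge0$ with $Cx'/q^rx=\check Cy'/\cq^{\,s}y$. The second is over $r,s\ge0$ with $Cx/q^rx'=\check Cy/\cq^{\,s}y'$. Both sums are finite.

\medskip

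Put $\Psi_\al^\pm(x,y)=K_\al^\pm k^\pm(x)\check k^\pm(y)$. By \eqref{diff}, $\Psi^-_\al(x,y)$ has the same exchange function with any $X_\beta^+$ as $X^+_\al(x,y)$ does.

For two sides of a triangle, showing only the arguments which belong to it, \eqref{rec} gives
\begin{equation}\label{hook}
X^+_\al(x)X^+_\beta(q_\beta x)\propto X^+_\al(x)X^+_\beta(x)e(x)\propto X^+_\beta(x)X^+_\al(q_\al x).
\end{equation}

\begin{lem}\label{pole lem}
Let $M_\al\ge0$ and $x_1y_2/x_2y_1=q^d$, $d\ge0$. Then $X_\al^+(x_1,y_1)X^+_\al(x_2,y_2)$ has at most simple poles. They lie at $x_1/x_2=q^r$ with $0<r<d$, and at $x_1/x_2=q_2q^{-r}$ with $0\le r<M_\al-d$. The proof uses {\rm(R2)} only for the given value of $y_2/x_2$.
\end{lem}
\begin{proof}
Let $S_d$ be this set of ratios. The case $d=0$ is (R2). For $d+1$, write the first factor as $cX^+e$ and as $\check cX^+\check e$. The first expression allows simple poles in $qS_d\cup\{q\}$, and the second in $S_d\cup\{q^d\}$. The intersection is $S_{d+1}$.
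\end{proof}

\begin{rem}{\rm
For two triangles, put $X^+_i(z)=X^+(z,q^iz)$ and $X_j^-(z)=X^-(z,q^{-j}z)$. By Lemma \ref{pole lem} we recover the relations of $\A_{M,N}$ from \cite{FJM2}. The case $M=1$ is the algebra $\A_N$ of \cite{FJM1}. The only difference is that we keep just the product $K^+=K\check K$ of their zero modes, and do not fix the central element $K^+K^-$. If it acts by a scalar, that scalar can be changed by rescaling $X^+$ and $K^\pm$.}\qed
\end{rem}

\subsection{The isomorphism}
A sequence $\sigma$ defines a strip of $n$ triangles, where the triangle $a$ points up or down according to $\sigma_a$. Put $p_a=pt_1\cdots t_a$. The monomials of triangle $a$ are $t_a$, $p_{a-1}$, $p_a^{-1}$, and we denote its algebra by $\E^{(a)}$. The edge $a$ separates the triangles $a$ and $a+1$, and has $q=p_a^{-1}$. If the node $a$ is even, then $L_a=\{t_a\}$. If it is odd, then $L_a$ is empty.

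\begin{thm}\label{iso thm}
Let $n\ge2$ and let $\sigma$ be arbitrary. The admissible $\E_\sigma$ modules are the same as the admissible $\A_{\mathbf 0}$ modules for this strip in which $K_a^+K_a^-=1$. Under this correspondence, for $1\le a<n$,
\begin{equation}\label{EX}
E_a(z)=X_a^+(z/p_a,z),\quad F_a(z)=X^-_a(z/p_a,z),\quad \Psi_a^\pm(z)=\Psi^\pm_a(z/p_a,z).
\end{equation}
For $1\le a\le n$,
\begin{equation}\label{ea}
e^{(a)}(z)\propto E_a(z)\cdots E_{n-1}(z)\cdot E_{a-1}(p_{a-1}z)\cdots E_1(p_1z)\cdot E_n(z).
\end{equation}
The generators of each algebra are fused currents of the other.
\end{thm}

The proof is given in Sections \ref{app1} and \ref{app2}.

\section{Representations of $\A_\bN$}\label{rep sec}

A toric divisor is an integer function $D$ on the vertices of the triangulation. It defines levels and shifts by
\[
C_v=\prod_{P\in v}q_{v,P}^{D(P)/2},\qquad C/\check C=q^{N_\al(D)/2}.
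\]
The integer $N_\al(D)$ is the intersection number of $D$ with the curve corresponding to $\al$. We denote the collection of these shifts by $\bN(D)$.

\subsection{Fock modules}
The Fock module $\F(u)$ of $\E(q_1,q_2,q_3)$ of level $C=q_2^{1/2}$ is given by
\[
e(z)=-\frac{u\,\xi(z)}{\{q_1\}\{q_3\}},\quad f(z)=-\frac{\eta(z)}{u\{q_1\}\{q_3\}},\quad
\xi(z)=k^-(z)^{-1}k^+(Cz),\quad \eta(z)=k^-(Cz)k^+(z)^{-1}.
\]
Here $k^\pm$ are taken in direction $q_2$. Let $z$ denote the second argument divided by the first. The contractions of $\xi\xi$, $\eta\eta$ and $\xi\eta$ (in either order) are $\zeta(z)$, $\zeta(q_2z)$ and $\zeta(Cz)^{-1}$, where
\[
\zeta(z)=\frac{(1-z)(1-z/q_2)}{(1-q_1z)(1-q_3z)}.
\]
For a direction $q\in\{q_1,q_3\}$, define normally ordered exponentials without zero modes by $\Phi(qx)=\,:\!\Phi(x)\xi(x)\!:$ and $\Phi^*(qx)=\,:\!\eta(x)\Phi^*(x)\!:$.

Fix a vertex $P$. Let $\Lambda$ be the lattice whose basis is the set of interior edges containing $P$. For $\nu\in\Lambda$ and a triangle $v=PQR$, put
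\[
u_v(\nu)=q_{v,P}^{-1/2}\,q_{v,Q}^{-\nu_{PQ}}\,q_{v,R}^{-\nu_{PR}},\qquad
\mathbb F_P=\bigoplus_{\nu\in\Lambda}\ \bigotimes_{v\ni P}\F\bigl(u_v(\nu)\bigr).
\]
Here $\nu_\al=0$ for boundary edges, and the factor for $v$ has level $q_{v,P}^{1/2}$. The algebras of the remaining triangles act trivially.

For an edge $\al\ni P$, take $q_2=q_{v,P}$, and define $\lambda,\check\lambda$ by $q^\lambda=u_v(\nu)q_3^{-1/2}$ and the checked formula. Define $X^+_\al$ from sector $\nu$ to sector $\nu+\al$, and $X_\al^-$ in the opposite direction, by
\begin{align*}
X_\al^+(x,y)&=\varepsilon(\al,\nu)\,(x/q^{1/2})^{\lambda}(y/\cq^{1/2})^{\check\lambda}\,\Phi(x)\check\Phi(y),\\
X_\al^-(x,y)&=\varepsilon(\al,\nu)\,(x/q^{1/2})^{-\lambda}(y/\cq^{1/2})^{-\check\lambda}\,\Phi^*(x)\check\Phi^*(y).
\end{align*}
We have $\lambda+\check\lambda=1+(\al,\nu)$ for the following symmetric form: $(\al,\al)=M_\al+1$, $(\al,\beta)=-1$ for two sides of a triangle, and $(\al,\beta)=0$ otherwise. In particular, the sectors can be graded so that these currents have the required degrees. The sign $\varepsilon$ is bimultiplicative, with $\varepsilon(\al,\al)=1$ and $\varepsilon(\al,\beta)\varepsilon(\beta,\al)=(-1)^{(\al,\beta)+(\al,\al)(\beta,\beta)}$. For edges not containing $P$, put $X^\pm_\al=0$.

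\begin{prop}\label{fock prop}
With suitable $K^\pm_\al$, the space $\mathbb F_P$ is an admissible $\A_{\bN(P)}$ module. It is defined over the algebraic closure of $\Q(p,t)$.
\end{prop}
\begin{proof}
All contractions below follow from $\zeta$. For $q=q_1$, the contractions of $\xi\Phi$, $\Phi\xi$, $\Phi\eta$ and $\eta\Phi$ are
\[
\frac{1-q_3z}{1-z},\qquad\frac{1-q_1z}{1-z/q_2},\qquad\frac{1-z/C}{1-q_1Cz},\qquad\frac{1-Cz}{1-q_3Cz}.
\]
Since $X^+_\al$ divides $u_v$ by $q_3$, they give \eqref{V1} and \eqref{V2}.

Let $\al,\beta$ be sides of one triangle, with directions $q_1,q_3$. Include in each contraction the change of $\lambda$ caused by the right factor. Up to the sign $\varepsilon$, the results for $X_\al^+(x)X^+_\beta(x')$ and $X^+_\al(x)X^-_\beta(x')$ are
\[
\frac{q_1^{1/2}}{x-q_1x'},\qquad q_1^{-1/2}x-q_3^{-1/2}x'.
\]
For the opposite order, interchange $(x,q_1)$ and $(x',q_3)$. This proves (R2) and (R3) for $\al\ne\beta$. For $\al=\beta$ the result is a constant times $x_1^{M+1}(1-z)(z/q_2;q)_M$, where $(x;q)_M=(x;q)_\infty/(q^Mx;q)_\infty$. This proves (R2). The computations for $X^-$ are the same.

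For (R3) with $\al=\beta$, put $z=Cx'/x$ and $\check Cy'/y=q^{-m}z$. The oscillator contraction of $X^+X^-$ is
\[
\frac1{(q^{-m}z;q)_{m+1}\,(z/q_2;q)_{M-m}}.
\]
That of $X^-X^+$ is obtained by $(z,m)\mapsto(q_2/z,M-1-m)$. Their ratio is $(-z)^{-M-1}\phi_{\al\al}(0)\,\cq_3^{\,m}$, and the zero modes cancel all of it except the sign. The poles are simple and lie exactly at the points which occur in (R3).

The residues with $r=s=0$ are $k^\pm\check k^\pm$ times a constant multiple of $(C^\lambda\check C^{\check\lambda})^{\pm1}$. We take these multiples as the definition of $K_\al^\pm$. They satisfy (R1). The other residues are obtained from these by applying \eqref{rec} to $X^+$, or its mirror image to $X^-$. The inserted currents $e$ or $f$ have no pole at the point in question, and they build up $T^\pm$.

Now let $\al$ be the side of $v$ opposite to $P$, so that $N_\al=1$. In direction $q_2$ we have $T^-(z,q_2z)=-u_vk^+(Cz)$ and $T^+(z,q_2z)=-u_v^{-1}k^-(Cz)$, and all longer $T^\pm$ vanish. So the right hand side of (R3) is zero for $K^\pm_\al=\pm u_v^{\pm1/2}$, and (R1) holds too. For the remaining edges put $K_\al^\pm=1$.
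\end{proof}

\subsection{Tensor products}
The algebra $\A_\bN$ has an automorphism which multiplies all $e$ by $u$ and all $f$ by $u^{-1}$. It multiplies $X^+_\al(x,q^ix)$ by $u^{-i}$, $X_\al^-(x,q^{i-N_\al/2}x)$ by $u^i$, and $K_\al^+$ by $u^{N_\al}$. We denote the twist of a module $\M$ by $\M(u)$.

Let $\M_1,\M_2$ be admissible modules over $\A_{\bN_1},\A_{\bN_2}$. Assume that they are defined over a field $k$ and that the $\E_v$ preserve their sectors. In $\M_2$, divide every argument belonging to a triangle $v$ by the level $C_{1,v}$ of $\M_1$. This changes only the cosets in which $y/x$ lies, and it makes all terms below defined.

\begin{thm}\label{tensor thm}
Over $k((u))$, the space $\M_1(u)\otimes\M_2$ is an admissible $\A_{\bN_1+\bN_2}$ module. The algebras $\E_v$ act by the coproduct, $K_\al^\pm$ acts by $K_\al^\pm\otimes K_\al^\pm$, and
\begin{align*}
\Delta X_\al^+(x,y)&=X^+_\al(x,y)\otimes1+\sum_{x',y'}K_\al^-T^-(x',x)\check T^-(y',y)\otimes X^+_\al(C_1x',\check C_1y'),\\
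\Delta X_\al^-(x,y)&=1\otimes X^-_\al(x,y)+\sum_{x',y'}X_\al^-(C_2x',\check C_2y')\otimes T^+(x',x)\check T^+(y',y)K_\al^+.
\end{align*}
\end{thm}

The sums converge $u$-adically, since each additional $e$ or $f$ raises the order in $u$ by one. The proof is given in Section \ref{app3}.

\begin{thm}\label{divisor thm}
Let $D=P_1+\dots+P_r$ be an effective toric divisor. Let $u_1,\dots,u_r\in\C$ be algebraically independent over $\Q(p,t)$. Then
\[
\mathbb F_{P_1}(u_1)\otimes\dots\otimes\mathbb F_{P_r}(u_r)
\]
has the structure of an admissible $\A_{\bN(D)}$ module over $\C$, with the $\E_v$ acting by the coproduct. The currents $X_\al^\pm$ are non-zero if some $P_j$ is an end of $\al$.

In particular, for a strip and any $\bN\in\Z^{n-1}$ there is an admissible $\A_\bN$ module in which all $X^\pm_a$ are non-zero.
\end{thm}
\begin{proof}
Apply Proposition \ref{fock prop} and Theorem \ref{tensor thm} repeatedly. At each step we have a module over $k((u))$ for a countable subfield $k\subset\C$. Its structure constants generate a countable extension of $k(u)$. This extension embeds into $\C$ over $k$, with $u$ going to any given number transcendental over $k$. So we first obtain the module for one algebraically independent tuple, and then for all of them by applying automorphisms of $\C$. If $P_j$ is an end of $\al$, the component of $X_\al^\pm$ which changes the sector of the $j$-th factor has a non-zero leading term.

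For a strip, each new triangle adds one new vertex, so every $\bN$ equals $\bN(D)$ for some $D$. Adding a constant to $D$ does not change $\bN(D)$, so $D$ can be taken positive.
\end{proof}

We make no claim about analytic convergence of the series in $u$.

\section{Appendix: Proof of Theorem \ref{iso thm}, from $\E_\sigma$ to $\A_{\mathbf 0}$}\label{app1}

\subsection{Two triangles: the first group of relations}\label{two first}
Let $n=2$ and $q=p_1^{-1}$. Choose $\lambda,\mu$ with $\lambda\mu=\sigma_1\sigma_2/\{q\}^2$, and put
\begin{align*}
e(z)&=\lambda E_1(z)E_2(z),& f(z)&=\mu F_2(z)F_1(z),\\
\check e(z)&=-\lambda E_1(p_1z)E_2(z),& \check f(z)&=-\mu F_2(z)F_1(p_1z).
\end{align*}
By Lemma \ref{contract lem} these currents define actions of $\E^{(1)}$ and $\E^{(2)}$. The normalization is correct, because the constants $\varrho$ are $\{q\}/\{t_2\}\{p\}$ and $\{q\}/\{t_1\}\{p_2\}$.

All exchange functions between the two algebras are $1$. By Lemma \ref{five lem}(d),(e), we have $[e,\check e]=0$. Formula \eqref{mixed} at $w'=p_1w$, which is the other zero of $\varphi$, gives $[e,\check f]=0$. So the two algebras commute.

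Write $X_m$ for $X^+(x,y)$ with $x/y=q^{m+1}$. Define
\[
X_0=X^+(qz,z)=E_1(z),\qquad X_{-1}=X^+(z,z)=\frac{F_2(z/C)\Psi_2^+(z/C)^{-1}}{\lambda\{q\}}.
\]
They have the required exchange functions, by multiplicativity. By \eqref{rule}, the following statement holds for $m=0$.
\begin{quote}
For both triangles, \eqref{V1} holds for $X_{m-1}$ with residue $X_m$, and \eqref{V2} holds for $X_m$ with residue $X_{m-1}$.
\end{quote}
Suppose it holds for some $m$. Then $X_m=\check cX_{m-1}\check e$. Since $\check e$ commutes with $\E^{(1)}$, relation \eqref{V1} holds for $X_m$ with residue $\check cX_m\check e$. By \eqref{rec} this residue also equals $cX_me$. Call it $X_{m+1}$. The same commutativity gives \eqref{V2} for $X_{m+1}$, and the two triangles play symmetric roles. So the statement passes to $m+1$. Using $g,\check g$ in place of $e,\check e$, it passes to $m-1$.

Define $X^-$ by the mirror formulas, and put $K^+=\Psi^+_1(\infty)$, $K^-=\Psi_1^-(0)$. Then (R1) holds. We also have $\Psi_1^\pm(z)=K^\pm k^\pm(qz)\check k^\pm(z)$, since both sides solve the same difference equation.

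\subsection{Two triangles: the second group of relations}
The exchange function of $X_m$ with itself does not depend on $m$, and (R2) holds for $m=0$. Suppose it holds for $m$. Then $X_{m+1}X_m$ has no poles, by Lemma \ref{pole lem}. In $X_{m+1}X_{m+1}$, write the second factor as $cX_me$ and as $\check cX_m\check e$. This shows that the poles are simple and lie at
\[
x_1/x_2\in\{q_2,q_3\}\cap\{\cq_2,\cq_3\}=L_1.
\]

To pass to $m-1$, note that $X(x_1)g(x_2)$ has a pole only at $x_1=qx_2$. The product $g(x_1)X(x_2)$ has poles only at $x_1/x_2\in\{q_2,q_3\}$. The two expressions $gX_m$ and $\check gX_m$ for $X_{m-1}$ first show that $X_mX_{m-1}$ has no poles. They then give the same bound as above for $X_{m-1}X_{m-1}$.

\subsection{Two triangles: the third group of relations}\label{two third}
Let $Z(x,y;x',y')$ be the difference of the two sides of (R3). We write $Z_{m,m'}$ for it when $x/y=q^{m+1}$ and $x'/y'=q^{m'+1}$. By (R1), \eqref{T1} and the mirror image of \eqref{T2}, as formal series,
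\[
e(w)Z-\omega(x/w)Ze(w)=\frac{\delta(x/w)\,Z(qx,y;x',y')-\delta(qCw/x')\,\psi^-(w)Z(x,y;x'/q,y')}{\{q\}}.
\]
Here the two terms containing $T^-$ with $r=0$, which appear only on the right, cancel because $k^-(qx)=k^-(x)\psi^-(x)$.

Suppose $Z_{m,m'}=0$. Then $Z_{m+1,m'}$ and $Z_{m,m'-1}$ vanish simultaneously, and $Z_{m+1,m'}$ is annihilated by $x'-Cx$. Using $\check e$, it is also annihilated by $y'-Cy$. Hence both vanish unless $m+1=m'$. By mirror symmetry, $Z_{m,m'+1}$ and $Z_{m-1,m'}$ vanish unless $m'+1=m$.

We know that $Z_{0,0}=0$. If $Z_{m,m}=0$, we get $Z_{m,m+1}=Z_{m-1,m}=0$, and then $Z_{m\pm1,m\pm1}=0$. So $Z$ vanishes on the diagonal, and therefore everywhere.

\subsection{The general strip}
Fix an edge $a$. Apply Lemma \ref{contract lem} with descending fusion for $j<a$ and ascending fusion for $j>a+1$. We obtain a module with $n=2$ and parameter $p_{a-1}$, whose first node is $E_a$. Its currents $e,\check e$ are the ribbons \eqref{ea} for $a$ and $a+1$. Since $\lambda$ is arbitrary, we can normalize $e^{(1)},e^{(2)},\dots$ successively so that the choices for different edges agree. This gives all relations within one edge and its two triangles.

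Let $b\ne a,a+1$. In the ribbon $e^{(b)}$, the factor $E_a$ has one neighbor on its left and one on its right. By \eqref{rule} and Lemma \ref{five lem}(c), the currents $E_a,F_a$ commute with $\E^{(b)}$.

Let $b\ge a+2$, and assume that $\E^{(a+1)}$ commutes with $\E^{(b)}$. By \eqref{rec}, all $X_a^\pm$ commute with $\E^{(b)}$. The terms of (R3) with $s=0$, $r\le1$ then show that $\E^{(a)}$ does too. By induction, all the algebras commute. Hence $X^\pm_a$ commutes with $\E^{(b)}$ for all $b\ne a,a+1$.

Finally, let $a<b$ be two edges. Obtain $X^\pm_a$ from $E_a,F_a$ by fusion with currents of $\E^{(a)}$. Obtain $X_b^\pm$ from $E_b,F_b$ by fusion with currents of $\E^{(b+1)}$. These extra currents commute with everything belonging to the other edge. So (R2) and (R3) for $a,b$ reduce to the relations of $\E_\sigma$.

\section{Appendix: Proof of Theorem \ref{iso thm}, from $\A_{\mathbf 0}$ to $\E_\sigma$}\label{app2}

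\subsection{The finite nodes}
\begin{lem}\label{serre lem}
Let $\lambda_{a+1}/\lambda_a\in p_a^\Z$. In an admissible $\A_{\mathbf 0}$ module with $K^+_aK^-_a=1$, the currents $X_a^\pm(\lambda_az/p_a,\lambda_{a+1}z)$ define an action of $U_\sigma$.
\end{lem}
\begin{proof}
Rescaling the arguments in each triangle, we may assume $\lambda_a=1$ and use the notation \eqref{EX}. Everything except the wheel conditions is contained in (R1)--(R3).

Let $a$ be even. By \eqref{hook},
\[
E_{a-1}(z)E_a(z)\propto X_a^+(z,z)\,X^+_{a-1}(z/p_{a-1},p_{a-1}z).
\]
By Lemma \ref{pole lem} with $d=1$, the product $E_a(y)X^+_a(z,z)$ has no poles. The second factor gives only the far pole $y=p_{a-1}z$. By Lemma \ref{five lem}(a), the condition for the left face holds. The right face follows by reflection.

Let $a$ be odd. Applying \eqref{hook} in both triangles, we get
\[
E_{a-1}(z)E_a(z)E_{a+1}(z)\propto X^+_{a+1}(z,z)\,E_a(p_az)\,X^+_{a-1}(z/p_{a-1},p_{a-1}z).
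\]
Multiplying on the left by $E_a(y)$ gives poles only at $y=p_az$ and $y=p_{a-1}z$. Both are far, so Lemma \ref{five lem}(c) applies.
\end{proof}

\subsection{The affine node}
For $1\le b\le j<a\le n$ consider
\[
G^+_{ba}(z)=X_j^+(z,z)\cdot E_{j-1}(p_{j-1}z)\cdots E_b(p_bz)\cdot E_{j+1}(z)\cdots E_{a-1}(z).
\]
By Lemma \ref{serre lem} this is a ribbon for an action of $U_\sigma$. By \eqref{hook} it is independent of $j$, up to a constant. Let $G^-_{ba}$ be the mirror current, and let $\Theta^\pm_{ba}$ be the product of the Cartan currents of the factors. Put
\[
H_{ba}(z)=\Theta^-_{ba}(z)^{-1}G^-_{ba}(Cz),\qquad H_{bb}(z)=e^{(b)}(z).
\]
We take for $E_n$ a multiple of $H_{1n}$, and for $F_n$ a multiple of its mirror image. We set $\Psi_n^\pm=(\Theta^\pm_{1n})^{-1}$. Then $\Psi_1^\pm\cdots\Psi^\pm_n=\psi^{(1),\pm}$. By multiplicativity, all exchange functions are those of $\E_\sigma$. It remains to find the poles. Below, $1\le l<n$.

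The product $H_{ba}(z)E_l(w)$, $b<a$, has the poles of $G^-_{ba}(Cz)E_l(w)$. If $a-b\ge2$, choose $j\ne l$ and use the mirror image of \eqref{rule}. If $a-b=1$, use (R3). In both cases the only poles are $w=z$ for $l=a-1$, and $w=p_bz$ for $l=b$. They are simple, and the residues give
\begin{equation}\label{Hrec}
E_{a-1}(z)H_{ba}(z)\propto H_{b,a-1}(z),\qquad E_b(p_bz)H_{ba}(z)\propto H_{b+1,a}(z).
\end{equation}
This proves the relations between $E_n$ and $E_l$, and also \eqref{ea}.

The poles of $E_nF_l$ are mirror to those of $E_lG^+_{1n}$. There are none. For $n\ge3$ choose $j\ne l$ and use Lemma \ref{five lem}(a),(c) or their reflections. For $n=2$ use Lemma \ref{pole lem}. Thus $[E_n,F_l]=0$.

Moving the Cartan factors to the left, we find
\begin{equation}\label{HH}
H_{ba}(y)H_{b'a'}(z)=\pm\,\Theta_{ba}^-(y)^{-1}\Theta^-_{b'a'}(z)^{-1}G^-_{b'a'}(Cz)G^-_{ba}(Cy).
\end{equation}
So this product has the same poles as $G^+_{ba}(y)G^+_{b'a'}(z)$. By Lemma \ref{contract lem}, the currents $G^\pm_{1n}$ satisfy the relations of a single node. This gives the relation between $E_n$ and $E_n$.

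Finally, in $F_n(w)E_n(z)$ the three exchange factors which arise from moving the Cartan currents outside cancel. Hence
\begin{align*}
[E_n(z),F_n(w)]&\propto\Psi_n^-(z)\,[G^+_{1n}(Cw),G^-_{1n}(Cz)]\,\Psi_n^+(w)\\
&\propto\delta(Cw/z)\Psi_n^+(w)-\delta(Cz/w)\Psi_n^-(z).
\end{align*}
We normalize $F_n$ so that the constant is $1$.

\subsection{Wheel conditions}
Up to reflection, four faces involve the node $n$. We use the converse part of Lemma \ref{five lem}, together with \eqref{Hrec} and \eqref{HH}.

\emph{The right face at an even node $n-1$.} Product (b) is $H_{1,n-1}(z)E_{n-1}(y)$. For $n\ge3$ it has no poles. For $n=2$ it is $e^{(1)}(z)E_1(y)$, whose only pole is far.

\emph{The face at an odd node $n-1$.} For $n\ge3$, product (c) is $E_{n-1}(y)H_{1,n-2}(z)$, and these two currents commute. For $n=2$, product (e) is formed by the commuting currents $e^{(1)}$ and $e^{(2)}$.

\emph{The left face at an even node $n$.} Product (a) is $H_{1n}(y)H_{1,n-1}(z)$. For $n\ge3$ it has the poles of $G^+_{1n}(y)G^+_{1,n-1}(z)$. Contract $G^+_{1,n-1}$ to one node by Lemma \ref{contract lem}. Then Lemma \ref{five lem}(b) shows that there are no poles. For $n=2$ we get the poles of $X_1^-(Cy,Cy)e^{(1)}(z)$, and the only one is far.

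\emph{The face at an odd node $n$.} Product (d) is $H_{1,n-1}(z)H_{2n}(y)$. For $n\ge4$ it has the poles of $G^+_{1,n-1}G^+_{2n}$. Contract $G^+_{2,n-1}$ to one node. Then Lemma \ref{five lem}(e) shows that there are no poles. For $n=3$ we get the poles of $X_1^+(z,z)X_2^+(y,y)$, and the only one is far. For $n=2$ the two factors commute.

\subsection{The two constructions are inverse}
Normalize $E_n$ so that $e^{(1)}$ is given by the same formula as in Section \ref{app1}. Going from $\A_{\mathbf 0}$ to $\E_\sigma$ and back then preserves $\E^{(1)}$ and the currents \eqref{EX}. These determine $X_1^\pm,\E^{(2)},X_2^\pm,\dots$ successively, by \eqref{rec} and (R3).

In the other direction, the old and the new $E_n$ have the same fusion with $E_1\cdots E_{n-1}$. Taking commutators with $F_1,\dots,F_{n-1}$ in turn shows that they coincide. The same holds for $F_n$. Theorem \ref{iso thm} is proved.

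\section{Appendix: Proof of Theorem \ref{tensor thm}}\label{app3}

Write $\Delta X^\pm=X^\pm+\tilde X^\pm$, where $\tilde X^\pm$ is the infinite sum. We work with a fixed power of $u$, so that all sums are finite. The poles which remain at the end lie in a fixed finite set. After they are cleared, each matrix element is a Laurent polynomial whose degrees are bounded independently of the power of $u$. Hence the relations hold over $k((u))$.

\subsection{The first group of relations}
The exchange functions are correct term by term, and $X^+\otimes1$ is a vector current. We suppress the second triangle, whose algebra commutes with that of the first. By \eqref{T1} and \eqref{V1}, the polar part of $\{q\}\,\Delta e(w)\tilde X^+(x)$ is $K^-\otimes1$ times
\[
\sum_{x'}\Bigl(\frac{T^-(x',qx)\otimes X^+(C_1x')}{1-x/w}
-\frac{\psi^-(w)T^-(x'/q,x)\otimes X^+(C_1x')}{1-x'/qw}
+\frac{\psi^-(w)T^-(x',x)\otimes X^+(qC_1x')}{1-x'/w}\Bigr).
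\]
The last two terms telescope, leaving the third one for $x'=x$. That term completes the first sum to $\tilde X^+(qx)/(1-x/w)$. In the same way, in $\tilde X^+(x)\Delta f(w)$ the second term of \eqref{T2} cancels against the pole \eqref{V2} in the second tensor factor. The first term of \eqref{T2} gives \eqref{V2} for $\tilde X^+$.

\subsection{The second group of relations}
We omit the superscript $+$. Let $X_1,X_2$ be two currents for which (R2) is imposed.

\begin{lem}
The relation {\rm(R2)} holds for $\tilde X_1,\tilde X_2$.
\end{lem}
\begin{proof}
Fix a matrix element in $\M_1$ and a power of $u$. We claim that $\tilde X_1\tilde X_2$ becomes $\mathcal D(X_1X_2)$, an operator on $\M_2$. Here $\mathcal D$ is a finite linear combination of compositions of the operations
\[
Y\mapsto[h,Y],\qquad Y\mapsto\operatorname{res}_w\,w^k\,[Y,f(w)]\,\psi^+(w)^{-1},
\]
where $h$ is a coefficient of $\log\psi^+$, for various triangles. We also claim that the same $\mathcal D$ serves for the opposite order. Each matrix element of $\mathcal D(Y)$ is a finite linear combination of matrix elements of $Y$, with constant coefficients. So the claims imply the lemma.

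The algebras of different triangles commute, so we consider one triangle. In $T^-(x_1',x_1)T^-(x_2',x_2)$, move $k^-(x_2')$ to the left. This gives the factor $\prod_w\omega_2(x_2'/w)$, where $w$ runs over the arguments of the $e$'s in the first string. What remains is $k^-(x_1')k^-(x_2')$ times a product $e(w_1)\cdots e(w_r)$.

By \cite{N1}, symmetric Laurent polynomials satisfying the wheel conditions are spanned by shuffle products of monomials in one variable. Equivalently, each matrix element of $e(w_1)\cdots e(w_r)$ is a linear combination of the functions
\begin{equation}\label{shuffle}
\sum_{\pi\in S_r}\ \prod_iw_i^{k_{\pi(i)}}\prod_{i<j,\ \pi(i)<\pi(j)}\phi(w_j/w_i).
\end{equation}
Since $\phi(q)=0$, only those $\pi$ contribute which reverse the order within each string.

Now apply the second operation $r$ times to $X_1X_2$, with exponents $k_1-1,\dots,k_r-1$. By \eqref{V2}, each application divides the argument of $X_1$ or of $X_2$ by its direction. Thus it removes the last remaining element $w_i$ of one of the strings. Let $\pi(i)$ be the step at which $w_i$ is removed. That step contributes $w_i^{k_{\pi(i)}}$ times a constant, and $c/\kappa=1/\{q\}$ accounts for the dependence of the constant on the string.

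If $w_i$ belongs to the first string, then moving $\psi^+$ past $X_2$ also contributes
\[
\omega_2(x_2'/w_i)\prod_j\phi(w_j/w_i),
\]
where $j$ runs over the elements of the second string which are not yet removed. So we obtain \eqref{shuffle} together with the factor found above.

Finally, $k^-(x_1')k^-(x_2')$ contributes polynomials in the sums $\sum_i(x_i')^s/(q_{\al_i}^s-1)$, $s>0$, where $q_{\al_i}$ is the direction of $X_i$. Up to non-zero constants, these sums are the eigenvalues of the first operation on $X_1(x_1')X_2(x_2')$. Both claims follow.
\end{proof}

It remains to treat $\tilde X_1X_2+X_1\tilde X_2$. The exchange functions are correct, by the property of $\Psi^-_\al$ noted after (R3). So we only need to find the poles.

Let $\al\ne\beta$ be sides of one triangle. The poles of $T^-(x',x_1)X_\beta(x_2)$ come from the factors $e(w)$ at $w=x_2$. If $e(w)$ is followed by $e(q_\al w)$, then the residue contains $\omega_\beta(1/q_\al)=0$. So the only pole is $x_1=q_\al x_2$, which is allowed. In $X_1\tilde X_2=\pm\phi_{\al\beta}\tilde X_2X_1$, the corresponding pole is cancelled by the zero of $\phi_{\al\beta}$.

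Let $\al=\beta$ and $z=x_2/x_1=y_2/y_1$. Apart from the poles of $\phi_{\al\al}$, there are only simple poles at $z=q^{\mp k}$, $k>0$. By the symmetry of the two triangles it is enough to consider $z=q^{-k}$. Move $X_2$ past the last $k$ factors $e$ in $\tilde X_1$, and move $X_1$ past the last $k$ factors $\check e$ in $\tilde X_2$. By \eqref{rec}, near this point
\[
\tilde X_1X_2\sim\prod_{j=1}^k\omega(q^jz)\cdot R,\qquad
\tilde X_2X_1\sim\prod_{j=0}^{k-1}\check\omega(q^jz)\cdot R,\qquad R=\tilde X(x_2,y_1)X(x_1,y_2),
\]
and $R$ is regular there. We have $X_1\tilde X_2=(-1)^{M+1}\phi_{\al\al}(z)\tilde X_2X_1$. Using \eqref{diff}, we get
\[
\tilde X_1X_2+X_1\tilde X_2\sim\Bigl(1+(-1)^{M+1}\phi_{\al\al}(q^kz)\Bigr)\prod_{j=1}^k\omega(q^jz)\cdot R.
\]
Since $\phi_{\al\al}(1)=(-1)^M$, the pole cancels.

\subsection{The third group of relations}
Clearly $[X^+_\al\otimes1,1\otimes X^-_\beta]=0$. The commutators $[X^+_\al,\tilde X^-_\beta]$ and $[\tilde X^+_\al,X^-_\beta]$ vanish for $\al\ne\beta$. For $\al=\beta$, relation (R3) in the two factors shows that they have the form
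\[
\sum(T^+-T^-)\otimes T^+,\qquad \sum T^-\otimes(T^+-T^-).
\]
The terms $T^-\otimes T^+$ have the same arguments in both sums and cancel. By \eqref{T3} and its mirror image, the remaining terms give the right hand side of (R3).

It remains to prove $[\tilde X^+_\al,\tilde X^-_\beta]=0$. The currents $K_\al^-\otimes X^+_\al$ and $X^-_\beta\otimes K^+_\beta$ commute, because $\phi_{\al\beta}(0)=\phi_{\beta\al}(0)$. We insert the factors $T^\pm$ one triangle at a time. For a triangle containing only one of $\al,\beta$, commutativity is obviously preserved. For a common triangle we use the following lemma.

\begin{lem}
Let two commuting copies of $\E_v$ act, with levels $C_1,C_2$. Let $A$ be a left vector current for the second copy which commutes with the first. Let $B$ be a right vector current for the first copy which commutes with the second. If $[A,B]=0$, then
\[
\sum_{x'}T^-(x',x)A(C_1x')\qquad\text{and}\qquad\sum_{w'}B(C_2w')T^+(w',w)
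\]
commute. Here $T^-$ belongs to the first copy and $T^+$ to the second.
\end{lem}
\begin{proof}
Let $q_A,q_B$ be the two directions. Write $T^-=k^-(x')\,\mathsf e_{x'}$ and $T^+=\mathsf f_{w'}\,k^+(w')$. Moving $k^-$ to the left of $B$ and $k^+$ to the right of $A$ produces the mutually inverse series
\[
\exp\Bigl(\mp\sum_{s>0}\frac{q_B^s\prod_i(1-q_i^s)}{s(1-q_A^s)(1-q_B^s)}\Bigl(\frac{C_1x'}{C_2w'}\Bigr)^s\Bigr).
\]
So the commutator equals $\sum k^-(x')\,[\mathsf e_{x'}A,\,B\,\mathsf f_{w'}]\,k^+(w')$. It is a sum of residues.

The product $\mathsf e_{x'}B(C_2w')$ has at most simple poles, at
\begin{equation}\label{pole1}
C_2w'=q_Bq_A^{k-1}C_1x',\qquad k\ge1.
\end{equation}
At such a point the $k$-th factor $e$ is replaced by $\psi^-$, and $B(C_2w')$ by $B(C_2w'/q_B)$. If $k>1$, the preceding $e$ has a zero with this $\psi^-$. The result vanishes unless that $e$ has a pole with the new $B$, which happens exactly when $q_A=q_B$. By induction on $k$, the residue of $k^-(x')\mathsf e_{x'}B(C_2w')$ is
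\[
\gamma_k\,k^-(x'')\,B(C_2w'')\,\mathsf e_{x''},\qquad x''=q_A^kx',\quad w''=q_B^{-k}w'.
\]
The constant $\gamma_k$ does not depend on the length of the string. If $q_A\ne q_B$, then $\gamma_k=0$ for $k>1$, and $\gamma_1=\kappa/\{q_A\}\{q_B\}$. In all cases $\gamma_k$ is symmetric in $q_A,q_B$.

By mirror symmetry, $A(C_1x')\mathsf f_{w'}$ has poles at $C_1x'=q_Aq_B^{j-1}C_2w'$, $j\ge1$, with the same constants. These poles enter the commutator with the opposite sign. They never coincide with \eqref{pole1}, because $q_A^kq_B^j\ne1$.

Now compare the pole \eqref{pole1} of the term $(x',w')$ with the pole $j=k$ of the term $(x'',w'')$. They lie at the same point. Their contributions are opposite multiples of
\[
k^-(x'')\,B(C_2w'')\,\mathsf e_{x''}\,A(C_1x')\,\mathsf f_{w'}\,k^+(w').
\]
The order of $A$ and $\mathsf f_{w'}$ is immaterial here, since they have no pole at this point. So all residues cancel in pairs.
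\end{proof}

This completes the proof of Theorem \ref{tensor thm}.

\end{document}
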